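\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\II}{\mathit{II}}
\DeclareMathOperator{\curv}{curv}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{examp}[thm]{Example}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Sharp Sphere Theorems for Submanifolds\\ of Bounded Curvature in a Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least normal curvature of a nonspherical closed submanifold of the unit ball when the codimension is low, solving this case of a problem of Gromov. An immersed hypersurface of curvature $<3$ is diffeomorphic to a sphere. An immersed $n$-manifold of codimension $k$, $2\le k\le n$, and curvature $<\sqrt2$ is embedded and $(n-k+1)$-connected. It is therefore homeomorphic to a sphere if $k\le (n+3)/2$. Both constants are sharp.
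\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $X$ is a closed connected smooth manifold of dimension $n\ge2$, and $B^N$ is the closed unit ball of $\R^N$. The \emph{curvature} of a smooth immersion $f:X\to\R^N$ is the largest of its normal curvatures,
$$\curv(f)=\max_{|v|=1}|\II(v,v)|.$$
An immersion into $B^N$ has curvature at least $1$, the value for an equatorial sphere. Gromov has posed the problem of finding the least curvature with which a given manifold can be immersed in $B^N$, and of describing the topology that a given curvature permits \cite{G1,G2}. The first question is how much curvature is needed for $X$ to be anything other than a sphere. So let $c(n,k)$ be the infimum of $\curv(f)$ over all immersions $f:X\to B^{n+k}$ of $n$-manifolds not homeomorphic to $S^n$.

The known sharp results concern unrestricted codimension. Petrunin determined the least curvature of tori \cite{P1}. He also proved that $c(n,k)\ge2/\sqrt3$, a value attained by the Veronese embeddings of the four projective planes \cite{P2}. Chodosh and Li improved his conclusion from homeomorphism to diffeomorphism, and showed that the least curvature of $S^{n-1}\times S^1$ is $\sqrt{3/2}$ \cite{CL}. The extremal examples all need many extra dimensions.

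In low codimension the known examples are more curved. A product of two spheres has curvature $3$ as a hypersurface of revolution, and curvature $\sqrt2$ as a Clifford product in codimension two (see \S\ref{sec:examples}). For hypersurfaces, the best earlier sphere theorems that we know of reach curvature $2$, or slightly beyond \cite{G1}. To our knowledge it was not known whether $3$ is optimal even for a torus in $B^3$.

We prove that both examples are optimal.

\begin{thm}[Hypersurfaces]\label{thm:hyp}
If $f:X\to B^{n+1}$ is an immersion with $\curv(f)<3$, then $X$ is diffeomorphic to $S^n$.
\end{thm}

\begin{thm}[Higher codimension]\label{thm:codim}
Let $2\le k\le n$, and let $f:X\to B^{n+k}$ be an immersion with $\curv(f)<\sqrt2$. Then $f$ is an embedding, and $\pi_i(X)=0$ for $1\le i\le n-k+1$. In particular, $X$ is homeomorphic to $S^n$ if $k\le(n+3)/2$.
\end{thm}

\begin{rem}
For embedded submanifolds of the boundary sphere, connectivity of this kind comes from Guijarro and Wilhelm's extension \cite{GW} of Wilking's connectivity principle \cite{W}. There, the positive curvature of the sphere supplies the second variation inequality. The ball is flat, and in its interior a submanifold may bend away from the center. So radial projection does not reduce Theorem \ref{thm:codim} to the spherical case.
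\end{rem}

We use a result from the work of Alexander and Bishop on the Gauss Equation \cite{AB}. They treat a bound on extrinsic curvature as a comparison of arcs and chords with those of a circle. From it they obtain an intrinsic curvature bound, a sharp bound on the injectivity radius, and a theorem stating that certain immersions are embeddings. We measure position in the ball by similar comparison circles. In Theorem \ref{thm:codim}, the arc/chord inequality and their injectivity radius bound then convert information about chords into information about topology.

The two theorems determine $c(n,k)$ in the whole low range, and for every $k$ in four dimensions.

\begin{cor}\label{cor:values}
For every $n\ge2$,
$$c(n,1)=3,\qquad c(n,k)=\sqrt2\quad\text{for } 2\le k\le (n+3)/2 .$$
If $n=2,4,8$ or $16$, then $c(n,k)=2/\sqrt3$ for all remaining $k$.
\end{cor}

They also solve Gromov's problem for a product of two spheres in low codimension.

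\begin{cor}\label{cor:products}
Let $1\le p\le q$. The least curvature of an immersion $S^p\times S^q\to B^{p+q+k}$ is $3$ if $k=1$, and is $\sqrt2$ if $2\le k\le q+1$.
\end{cor}

We do not classify the extremal immersions, and we do not decide whether an exotic sphere can occur in Theorem \ref{thm:codim}.

\section{Outline of paper}
\label{sec:outline}

It is convenient to normalize the curvature rather than the ball. If $f(X)\subset B^N$ and $\curv(f)<R_0$, multiply $f$ by a number $R$ with $\curv(f)<R<R_0$. Then
\begin{equation}\label{eq:norm}
|\II(v,v)|<|v|^2\quad\text{for } v\ne0,\qquad\text{and}\qquad |f|\le R .
\end{equation}
Thus we assume (\ref{eq:norm}), with $R<3$ in Theorem \ref{thm:hyp} and $R<\sqrt2$ in Theorem \ref{thm:codim}. The comparison circles now have radius $1$.

A hypersurface with unit normal $\nu$ has two tangent unit spheres at each point, with centers $f+\nu$ and $f-\nu$. The proof of Theorem \ref{thm:hyp} follows these centers.

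\begin{list}{}{\setlength{\leftmargin}{4.5em}\setlength{\labelwidth}{4em}\setlength{\rightmargin}{2em}}
\item[\textbf{Step 1.}] Along the gradient flow of $|f|^2$, neither center approaches the origin.
\item[\textbf{Step 2.}] For one choice of $\nu$, the center $f-\nu$ lies everywhere in the open ball of radius $2$.
\item[\textbf{Step 3.}] A Gauss map of $f-\nu$, taken relative to that ball, is a covering of $S^n$.
\end{list}

Step 1 is an infinitesimal form of the bow lemma, whose use in this subject goes back to \cite{G1,P1}. The constant $3$ enters in Step 2. The map in Step 3 is the hyperbolic Gauss map of Epstein \cite{E}, for the Poincar\'e metric on the ball of radius $2$. The covering argument is the one in Hadamard's theorem on ovaloids.

For Theorem \ref{thm:codim} we study pairs of points. Let $\theta(x,y)\in[0,\pi]$ be the angle between nonzero vectors $x,y$. When $0<|x|,|y|<2$, set
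\begin{equation}\label{eq:H}
H(x,y)=\arcsin\frac{|x|}2+\arcsin\frac{|y|}2-\theta(x,y).
\end{equation}
Here $\arcsin(|x|/2)$ is the base angle of an arc of a unit circle whose chord runs from the origin to $x$. The remaining steps are as follows.

\begin{list}{}{\setlength{\leftmargin}{4.5em}\setlength{\labelwidth}{4em}\setlength{\rightmargin}{2em}}
\item[\textbf{Step 4.}] At a critical point of $H$ on $X\times X$ with $-\pi/2<H<0$, the Hessian has at least $n-k+2$ positive eigenvalues.
\item[\textbf{Step 5.}] Hence discs of dimension $\le n-k+1$ in $X\times X$ can be pushed into a set of pairs whose chords are shorter than $2$.
\item[\textbf{Step 6.}] All pairs in that set are at intrinsic distance $<\pi$, which is within the injectivity radius. So the two projections of the set to $X$ are homotopic.
\end{list}

Counting dimensions of common tangent directions, as in Step 4, is Frankel's idea \cite{F}. Deducing embeddedness and connectivity from the diagonal of $X\times X$ follows the pattern of \cite{FH,FMR}. The new ingredient is the function $H$. Its second variation is controlled by (\ref{eq:norm}) alone, with no loss of dimension compared with the spherical case.

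\section{Comparison lemmas}
\label{sec:lemmas}

We give $X$ the metric induced by $f$, and write $d$ for its distance function. Under (\ref{eq:norm}), the geodesics of $X$ are mapped to curves of curvature $\le1$. The following arc/chord inequality is classical.

\begin{lem}\label{lem:chord}
A curve in $\R^N$ of curvature $\le1$ and length $s\le\pi$ has chordlength at least $2\sin(s/2)$.
\end{lem}

\begin{proof}
Parametrize the curve $\gamma$ by arclength on $[-s/2,s/2]$. The angle between $\gamma'(t)$ and $\gamma'(0)$ is at most $|t|$. So the component of the chord along $\gamma'(0)$ is at least $\int_{-s/2}^{s/2}\cos t\,dt$.
\end{proof}

We need the following case of the theorems of Alexander and Bishop, which hold for subspaces of arbitrary CAT(0) spaces.

\begin{thm}[\cite{AB}]\label{thm:AB}
A complete manifold isometrically immersed in Euclidean space with $|\II(v,v)|\le A|v|^2$ has sectional curvature at most $A^2$ and injectivity radius at least $\pi/A$.
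\end{thm}

Thus, under (\ref{eq:norm}), points of $X$ at distance $<\pi$ are joined by a unique minimizing geodesic, and it depends continuously on its endpoints.

A pair of spaces $(Y,Y')$ is \emph{$j$-connected} if every map $(D^i,\partial D^i)\to(Y,Y')$ with $i\le j$ is homotopic, relative to $\partial D^i$, to a map into $Y'$. We use Morse theory in the following standard form.

\begin{lem}\label{lem:morse}
Let $h$ be a continuous function on a closed manifold, smooth near $h^{-1}[a,b]$, where $a<b$ are regular values. Suppose that at each critical point in $h^{-1}[a,b]$, the Hessian of $h$ is positive definite on some subspace of dimension $>j$. Then the pair $(\{h\ge a\},\{h\ge b\})$ is $j$-connected.
\end{lem}

\begin{proof}
A $C^2$-small perturbation, compactly supported in $h^{-1}(a,b)$, makes all these critical points nondegenerate. By compactness it preserves the hypothesis on the Hessian, and it leaves both superlevel sets unchanged. The critical points of $-h$ then have index $>j$. So, up to homotopy, $\{h\ge a\}$ is obtained from $\{h\ge b\}$ by attaching cells of dimension $>j$ \cite[\S\S3, 22]{M}.
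\end{proof}

The last lemma contains the main computation. It concerns only the function $H$ on $\R^N\times\R^N$, and involves no submanifold.

\begin{lem}[Second variation]\label{lem:hess}
Let $x,y\in\R^N$ satisfy $0<|x|,|y|<2$, $H(x,y)<0$ and $\theta(x,y)<\pi$. Let $\xi$ and $\eta$ be the gradients of $H$ at $(x,y)$ in the first and second variables. Then $\xi,\eta\ne0$, and the quadratic form
$$Q(u,w)=\frac{d^2}{dt^2}\Big|_{t=0}H(x+tu,y+tw)-|\xi|\,|u|^2-|\eta|\,|w|^2$$
is nonnegative on a subspace $E$ of codimension $N-2$ in $\xi^\perp\oplus\eta^\perp$.
\end{lem}

\begin{proof}
Write $|x|=2\sin\alpha$ and $|y|=2\sin\beta$ with $0<\alpha,\beta<\pi/2$. By hypothesis,
\begin{equation}\label{eq:long}
\alpha+\beta<\theta<\pi .
\end{equation}
So $x$ and $y$ span a plane $\Pi$, and $H$ is smooth near $(x,y)$. The orthogonal map that fixes $\Pi$ and is $-1$ on $\Pi^\perp$ preserves $H$. Hence $\xi,\eta\in\Pi$, and $Q$ has no cross terms between $\Pi\oplus\Pi$ and $\Pi^\perp\oplus\Pi^\perp$. We treat these two spaces separately.

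\emph{Variations in $\Pi$.} Choose polar coordinates $(r,\varphi)$ in $\Pi$ so that $\theta=\varphi(x)-\varphi(y)$. Near $(x,y)$, the restriction of $H$ to $\Pi\times\Pi$ is the sum of
$$G=\arcsin(r/2)-\varphi$$
in the first variable and $\arcsin(r/2)+\varphi$ in the second. Thus $\xi=\nabla G(x)$, and
\begin{equation}\label{eq:grad}
|\xi|^2=\frac1{4\cos^2\alpha}+\frac1{4\sin^2\alpha}=\frac1{\sin^22\alpha}.
\end{equation}
Likewise $|\eta|=1/\sin2\beta$.

The level curves $r=2\sin(\varphi-\varphi_0)$ of $G$ are arcs of unit circles through the origin. Since $G$ increases with $r$, the vector $\xi$ points out of the circle through $x$. Parametrize this circle by arclength as $\gamma$, with $\gamma(0)=x$. Then $\gamma''(0)=-\xi/|\xi|$. Differentiating the constant function $G\circ\gamma$ twice gives $D^2G(\gamma'(0),\gamma'(0))=|\xi|$. The same argument applies at $y$. Therefore
\begin{equation}\label{eq:inplane}
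Q(u,w)=0\qquad\text{for } u\in\Pi\cap\xi^\perp,\ w\in\Pi\cap\eta^\perp .
\end{equation}

\emph{Variations normal to $\Pi$.} Let $e\in\Pi^\perp$ be a unit vector, and put $u=a|x|e$ and $w=b|y|e$. Then $|x+tu|=|x|\sqrt{1+a^2t^2}$, so the second derivative of $\arcsin(|x+tu|/2)$ at $t=0$ is $a^2\tan\alpha$. By (\ref{eq:grad}), $|\xi||u|^2=2a^2\tan\alpha$. The corresponding formulas hold at $y$. Next,
$$\cos\theta(x+tu,y+tw)=\frac{\cos\theta+abt^2}{\sqrt{(1+a^2t^2)(1+b^2t^2)}},$$
so the second derivative of the angle at $t=0$ is $((a^2+b^2)\cos\theta-2ab)/\sin\theta$. Altogether,
$$Q(u,w)=\frac{2ab-(a^2+b^2)\cos\theta}{\sin\theta}-a^2\tan\alpha-b^2\tan\beta .$$
For $a=\cos\alpha$ and $b=\cos\beta$, this becomes
\begin{equation}\label{eq:outplane}
\sin\theta\cdot Q(u,w)=\cos\alpha\,[\cos\beta-\cos(\theta-\alpha)]+\cos\beta\,[\cos\alpha-\cos(\theta-\beta)].
\end{equation}
Both brackets are positive by (\ref{eq:long}). With this choice, $u=(\sin2\alpha)e$ and $w=(\sin2\beta)e$.

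Now let $E$ consist of the pairs
$$\big(u_0+(\sin2\alpha)z,\ w_0+(\sin2\beta)z\big),\qquad u_0\in\Pi\cap\xi^\perp,\quad w_0\in\Pi\cap\eta^\perp,\quad z\in\Pi^\perp .$$
By (\ref{eq:inplane}) and (\ref{eq:outplane}), $Q\ge0$ on $E$. Finally, $E$ has dimension $N$, while $\xi^\perp\oplus\eta^\perp$ has dimension $2N-2$.
\end{proof}

\section{Proof of Theorem \ref{thm:hyp} (Hypersurfaces)}
\label{sec:hyp}

Assume (\ref{eq:norm}) with $N=n+1$ and $R<3$. For now, suppose that $X$ has a global unit normal $\nu$. This assumption will be removed in Step 2. We identify tangent spaces of $X$ with their images under $df$. The shape operator $S=d\nu$ is symmetric, and its eigenvalues lie in $(-1,1)$.

\subsection{Step 1: Motion of the centers}

The gradient of $\rho=|f|^2/2$ is the tangential component $f^\top$ of the position vector. For a tangent vector $v$,
$$d\big(\tfrac12|f\pm\nu|^2\big)(v)=\langle f\pm\nu,\,v\pm Sv\rangle=\langle f^\top,(I\pm S)v\rangle .$$
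This is nonnegative when $v=f^\top$. So \emph{both $|f+\nu|$ and $|f-\nu|$ are nondecreasing along the flow of $f^\top$.}

Since $X$ is compact, each forward trajectory of this gradient flow accumulates at some critical point of $\rho$. At a critical point, $f$ is a multiple of $\nu$. So there the two numbers $|f\pm\nu|$ are, in some order,
\begin{equation}\label{eq:crit}
|f|+1\qquad\text{and}\qquad \big|\,|f|-1\big| .
\end{equation}

Let $Z$ be the set of critical points at which $|f|\le1$. At such a point, the Hessian of $\rho$ satisfies
$$|v|^2+\langle f,\II(v,v)\rangle>0\qquad\text{for } v\ne0 .$$
Thus $Z$ consists of nondegenerate local minima. It is compact and discrete, hence finite.

A nonconstant forward trajectory cannot accumulate at a point $z\in Z$. Indeed, $\rho$ would then be at most $\rho(z)$ along the whole trajectory, whereas $\rho>\rho(z)$ on a punctured neighborhood of $z$. Therefore \emph{every forward trajectory in $X\setminus Z$ accumulates at a critical point where $|f|>1$.}

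\subsection{Step 2: The inner side}

Since $R<3$, we may fix a number $b$ with $\max\{1,R-1\}<b<2$. Consider the open sets
$$U_+=\{|f+\nu|>b\},\qquad U_-=\{|f-\nu|>b\}.$$
By Step 1, each is invariant under the forward flow.

These sets are disjoint. A trajectory starting in both would accumulate at a critical point where both numbers in (\ref{eq:crit}) exceed $b$. But the second of them is at most $\max\{1,R-1\}$.

On the other hand, by (\ref{eq:crit}), every critical point with $|f|>1$ lies in $U_+\cup U_-$. So every trajectory in $X\setminus Z$ enters one of these sets. Let $\Omega_\pm$ be the set of points of $X\setminus Z$ whose forward trajectories enter $U_\pm$. Then $\Omega_+$ and $\Omega_-$ are open and disjoint, and they cover $X\setminus Z$.

Since $n\ge2$ and $Z$ is finite, $X\setminus Z$ is connected. Hence exactly one of $\Omega_+,\Omega_-$ is empty. A nonempty open set cannot be contained in $Z$, so exactly one of $U_+,U_-$ is empty.

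If $X$ had no global unit normal, we could apply this argument to the connected double cover of $X$ formed by its unit normals. The deck transformation of that cover interchanges $U_+$ and $U_-$, which is a contradiction. So $\nu$ exists on $X$. Choosing its sign so that $U_-$ is empty, we obtain
\begin{equation}\label{eq:inner}
|f-\nu|<2\quad\text{everywhere on } X .
\end{equation}

\subsection{Step 3: The Gauss map}

Put $y=f-\nu$. By (\ref{eq:inner}), the function
$$t=\frac{4-|y|^2}{2\,(2+\langle y,\nu\rangle)}$$
is smooth and positive on $X$. Moreover $t<2$, because this inequality is equivalent to $|y+2\nu|^2>0$. The definition of $t$ says that $|y+t\nu|=2-t$. Hence there is a smooth map $\Phi:X\to S^n$ such that
\begin{equation}\label{eq:Phi}
f+(t-1)\nu=(2-t)\Phi .
\end{equation}
Geometrically, the sphere of radius $t$ about $y+t\nu$ passes through $y$, and touches the boundary of the ball of radius $2$ at $2\Phi$.

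Suppose $d\Phi(v)=0$. Differentiating (\ref{eq:Phi}) gives
\begin{equation}\label{eq:dPhi}
\big(I+(t-1)S\big)v=-dt(v)\,(\nu+\Phi).
\end{equation}
The left side is tangent to $X$. Taking the inner product with $\nu$, we find that $dt(v)\,(1+\langle\Phi,\nu\rangle)=0$. So either $dt(v)=0$ or $\Phi=-\nu$, and in both cases the right side of (\ref{eq:dPhi}) vanishes. Since $|t-1|<1$, the operator $I+(t-1)S$ is invertible. Therefore $v=0$.

Thus $\Phi$ is a local diffeomorphism, and hence a covering because $X$ is compact. As $S^n$ is simply connected and $X$ is connected, $\Phi$ is a diffeomorphism. \qed

\section{Proof of Theorem \ref{thm:codim} (Higher codimension)}
\label{sec:codim}

Assume (\ref{eq:norm}) with $N=n+k$, $2\le k\le n$ and $R<\sqrt2$.

The image of $f$ misses the origin. Otherwise a geodesic of length $\pi$ starting there would, by Lemma \ref{lem:chord}, end at distance $\ge2>R$ from the origin.

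For $(p,q)\in X\times X$ we write
$$x=f(p),\qquad y=f(q),\qquad \alpha=\arcsin\frac{|x|}2,\qquad \beta=\arcsin\frac{|y|}2,$$
and regard $\theta$ and $H=\alpha+\beta-\theta$ as continuous functions on $X\times X$. The assumption $R<\sqrt2$ gives
\begin{equation}\label{eq:alpha}
0<\alpha,\beta\le\arcsin(R/2)<\pi/4 .
\end{equation}

\subsection{Step 4: Critical pairs}

On the open set where $-\pi/2<H<0$, we have $0<\theta<\pi$ by (\ref{eq:alpha}). So $H$ is smooth there, and Lemma \ref{lem:hess} applies.

Let $(p,q)$ be a critical point of $H$ in this set. Then $\xi\perp T_pX$ and $\eta\perp T_qX$. The Hessian of $H$ on $X\times X$, evaluated on $(u,w)\in T_pX\oplus T_qX$, is
$$\frac{d^2}{dt^2}\Big|_{t=0}H(x+tu,y+tw)+\langle\xi,\II_p(u,u)\rangle+\langle\eta,\II_q(w,w)\rangle .$$
By (\ref{eq:norm}), this is strictly greater than $Q(u,w)$ whenever $(u,w)\ne0$. So the Hessian is positive definite on $E\cap(T_pX\oplus T_qX)$. Since $T_pX\oplus T_qX\subset\xi^\perp\oplus\eta^\perp$, this intersection has dimension at least
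\begin{equation}\label{eq:count}
2n-(N-2)=n-k+2 .
\end{equation}

\subsection{Step 5: Deformation into short chords}

By Sard's theorem, $H$ has regular values $-\epsilon<0$ arbitrarily close to $0$. By (\ref{eq:alpha}), we may choose one so that $\epsilon<\pi/2$ and
\begin{equation}\label{eq:acute}
\theta<\pi/2\quad\text{on the set}\quad W=\{H\ge-\epsilon\}.
\end{equation}
We claim that \emph{the pair $(X\times X,W)$ is $(n-k+1)$-connected.}

The function $H$ is not smooth where $\theta=\pi$, so we first move away from those pairs. Consider the smooth function
$$J=\Big|\,x+\frac{y}{|y|}\Big|^2=1+|x|^2+2|x|\cos\theta$$
on $X\times X$. At a critical point with $J<1$, its Hessian on $(u,0)$ is
$$2|u|^2+2\Big\langle x+\frac y{|y|},\,\II_p(u,u)\Big\rangle,$$
which is positive for $u\ne0$. By Lemma \ref{lem:morse}, with any $a<0$, the pair $(X\times X,\{J\ge b\})$ is $(n-1)$-connected for each regular value $b\in(0,1)$ of $J$.

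Where $J\ge1$ we have $\cos\theta\ge-\sin\alpha$. Hence $\theta\le\pi/2+\alpha$, and so $H\ge\beta-\pi/2>-\pi/2$. By compactness, $H$ has a minimum greater than $-\pi/2$ on $\{J\ge b\}$ once the regular value $b$ is close enough to $1$. Fix such a $b$. Then choose a regular value $a\in(-\pi/2,-\epsilon)$ of $H$ below that minimum. Since $J>1$ on $W$ by (\ref{eq:acute}), we have
$$W\subset\{J\ge b\}\subset\{H\ge a\}.$$
By Step 4 and Lemma \ref{lem:morse}, the pair $(\{H\ge a\},W)$ is $(n-k+1)$-connected.

Now take a map $(D^i,\partial D^i)\to(X\times X,W)$ with $i\le n-k+1$. Because $k\ge2$, we have $i\le n-1$. So the map can be deformed into $\{J\ge b\}$, keeping its boundary fixed. It then lies in $\{H\ge a\}$, and can be deformed further into $W$. This proves the claim.

\subsection{Step 6: Arcs and chords}

Since $k\le n$, the pair $(X\times X,W)$ is $1$-connected. As $X\times X$ is path-connected, so is $W$. Also, $W$ contains every pair with $x=y$, since $\theta=0$ there. In particular it contains the diagonal.

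On $W$, inequality (\ref{eq:acute}) gives
$$|x-y|^2<|x|^2+|y|^2<4 .$$
But if $d(p,q)=\pi$, then $|x-y|\ge2$ by Lemma \ref{lem:chord}. So the continuous function $d$ omits the value $\pi$ on the connected set $W$. It vanishes on the diagonal, and hence
\begin{equation}\label{eq:near}
d(p,q)<\pi\qquad\text{for all }(p,q)\in W .
\end{equation}

Suppose $f(p)=f(q)$. Then $(p,q)\in W$, and Lemma \ref{lem:chord} gives $\sin(d(p,q)/2)\le0$. By (\ref{eq:near}), $p=q$. Thus $f$ is injective, and so is an embedding.

By (\ref{eq:near}) and Theorem \ref{thm:AB}, the two projections $W\to X$ are homotopic, by motion along minimizing geodesics. Let $\sigma:S^i\to X$ be any map with $1\le i\le n-k+1$, and fix $q_0\in X$. By Step 5, the map $(\sigma,q_0):S^i\to X\times X$ is homotopic to a map into $W$. Composing with the two projections shows that $\sigma$ is homotopic to the constant map $q_0$. Therefore $\pi_i(X)=0$.

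Finally, if $k\le(n+3)/2$, then $n-k+1\ge\lfloor n/2\rfloor\ge1$. So $X$ is simply connected, and by the Hurewicz theorem and Poincar\'e duality it is a homotopy sphere. It is homeomorphic to $S^n$ by the classification of surfaces if $n=2$, and by the topological Poincar\'e conjecture (Perelman, Freedman, Smale) if $n\ge3$. \qed

\section{Extremal examples}
\label{sec:examples}

It remains to show that the constants are attained, and to deduce the corollaries. The examples are standard. In the first two, $p,q\ge1$ and $n=p+q$.

\begin{examp}\label{ex:tube}
There is an embedding $S^p\times S^q\to B^{n+1}$ of curvature $3$.
\end{examp}

\begin{proof}
Write points of $S^q$ as $(a,z)\in\R\times\R^q$, and consider the map
$$(u,(a,z))\mapsto\big((2+a)u,\,z\big)\in\R^{p+1}\times\R^q .$$
Its image is the tube of radius $1$ about a round $p$-sphere of radius $2$. The principal curvatures are $1$ and $a/(2+a)\in[-1,1/3]$. The squared distance to the origin is $5+4a\le9$. Dividing the map by $3$ gives the example.
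\end{proof}

\begin{examp}\label{ex:clifford}
For every $k\ge2$ there is an embedding $S^p\times S^q\to B^{n+k}$ of curvature $\sqrt2$.
\end{examp}

\begin{proof}
The product of two round spheres of radius $1/\sqrt2$ lies in the unit sphere of $\R^{n+2}\subset\R^{n+k}$. A unit tangent vector $(v_1,v_2)$ has normal curvature $\sqrt{2(|v_1|^4+|v_2|^4)}$, whose maximum is $\sqrt2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:values}]
The upper bounds $3$ and $\sqrt2$ come from Examples \ref{ex:tube} and \ref{ex:clifford}. The matching lower bounds are Theorems \ref{thm:hyp} and \ref{thm:codim}; note that an integer $k\le(n+3)/2$ satisfies $k\le n$.

If $n=2,4,8$ or $16$, the remaining codimensions are $k\ge n/2+2$. The real, complex, quaternionic and octonionic projective planes have Veronese embeddings in $B^{3n/2+2}$ of curvature $2/\sqrt3$. Conversely, Petrunin's theorem states that a closed submanifold of a unit ball, of any codimension and with curvature $<2/\sqrt3$, is homeomorphic to a sphere \cite{P2}. It applies to immersions too, since after a slight shrinking an immersion is $C^2$-close to an embedding in a unit ball of higher dimension.
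\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:products}]
The case $k=1$ follows from Theorem \ref{thm:hyp} and Example \ref{ex:tube}. If $2\le k\le q+1$, then $k\le n$ and $p\le n-k+1$. Since $\pi_p(S^p\times S^q)\ne0$, Theorem \ref{thm:codim} excludes curvature $<\sqrt2$. Example \ref{ex:clifford} attains this value.
\end{proof}

\begin{rem}
The Veronese planes also show that the dimension counts in Theorem \ref{thm:codim} cannot be improved in general. They have curvature $2/\sqrt3<\sqrt2$ and codimension $k=n/2+2$, and their first nonzero homotopy group is in degree $n/2=n-k+2$. Moreover, the composition $S^2\to\R P^2\to B^5$ has $k=n+1$ and is not an embedding.
\end{rem}

\end{document}
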